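\documentclass[12pt]{amsart}
\usepackage[centering,includehead,width=15.1cm,height=22.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Nest}{Nest}
\newcommand{\T}{\mathbf{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tnn}{(\Gr_{kn})_{\geq0}}

\begin{document}

\title{A short proof of Talaska's formulas for Le-coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talaska showed how the Pl\"ucker coordinates of a point in a totally nonnegative Grassmannian determine, by closed formulas, its positroid cell and its Le-coordinates in that cell. We give a short and complete proof of these formulas. The path families behind them are those which visit every vertex southeast of a box, and we identify them by counting vertices along rays that start on the boundary. Postnikov's parametrization theorem, on which the original proof relies, is not assumed. It follows from the same count and one three-term Pl\"ucker relation.
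\end{abstract}

\maketitle

Postnikov \cite{Pos} parametrized the positroid cells of a totally nonnegative Grassmannian by Le-tableaux, and recovered the tableau of a point recursively. Talaska \cite{Tal} replaced the recursion by a test for the cell and two closed formulas for the tableau, extending work of Speyer and Williams \cite{SW} on the top cell. Her proof assumes Postnikov's theorem and rests on two lemmas about nested path families, one on their uniqueness and one on their weights. (These are Lemmas 2.1 and 4.3 in the arXiv version, whose numbering we use; there the first, and part of the second, are left to the reader.) Muller and Speyer \cite{MS} later treated all reduced plabic graphs by means of a twist automorphism.

In this paper, we derive Talaska's three results (Theorems \ref{thm:cell}, \ref{thm:mobius} and \ref{thm:minimal} below) from the definitions. The vertices of the network are covered by rays starting on the boundary, and a path meets each ray that starts between its two ends exactly once. This observation replaces both lemmas. It shows that a family is extremal exactly when it visits every available vertex. It also lets us move the weights from faces to vertices, after which the weight of an extremal family is evident. Postnikov's theorem then takes one more Pl\"ucker relation.

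The nested families, the ratios $h_B$ and the use of M\"obius inversion are Talaska's. The step $D\mapsto D^+$ that generates our rays was used by Oh \cite{Oh1,Oh2} to describe Grassmann necklaces and face labels. For a full rectangular grid, minors that are products of vertex weights are familiar from the geometric RSK correspondence \cite{DK,NY}. Triangular arguments like Lemma~\ref{lem:triangular} occur in \cite{LL,TW}, and our use of the Pl\"ucker relation adapts the $2\times2$ minor argument in \cite[Section 2]{LL} for the zero pattern of a totally nonnegative matrix.

\section{Le-diagrams as sets of intervals and the boundary measurement map}\label{sec:defs}

This section recalls the objects of \cite{Pos,Tal}, with boxes encoded as intervals.

Let $\tnn$ be the set of $k$-dimensional subspaces $x\subseteq\mathbb{R}^n$ whose Pl\"ucker coordinates $P_J(x)$ can all be taken nonnegative, and put $\M(x)=\{J:P_J(x)\neq0\}$. A \emph{positroid cell} consists of all points of $\tnn$ with a given $\M(x)$. We compare $k$-subsets of $[n]$ lexicographically, as increasing sequences. We write $I$ for the least member of $\M(x)$, and always scale so that $P_I(x)=1$.

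Call the elements of $I$ \emph{sources} and the other elements of $[n]$ \emph{sinks}. A \emph{box} is a real interval $[i,j]$, where $i$ is a source, $j$ is a sink, and $i<j$. If the sources label rows from top to bottom and the sinks label columns from right to left, the boxes form a Young diagram, and $C\subseteq B$ means that $C$ is weakly southeast of $B$.

\begin{defn}
A \emph{Le-diagram} consists of a $k$-set $I$ and a set $L$ of boxes (those filled with $+$) such that
\begin{equation}\label{eq:le}
a<i<j<b\quad\text{and}\quad [a,j],\,[i,b]\in L\qquad\Longrightarrow\qquad [i,j]\in L.
\end{equation}
Since no source is a sink, this says that $L$ is closed under nonempty intersections. A \emph{Le-tableau} $T\in\T_L$ assigns a positive number $T_B$, called a \emph{Le-coordinate}, to each $B\in L$, and zero to every other box.
\end{defn}

We draw the $\Gamma$-graph $G_L$ in the triangle $1\leq s\leq t\leq n$, with $s$ increasing southward and $t$ westward, and we identify the point $(s,t)$ with the interval $[s,t]$. The sources and sinks lie on the diagonal $s=t$. The \emph{hook} of $[i,j]$ runs west from $(i,i)$ to $(i,j)$ and then south to $(j,j)$, and $G_L$ is the union of the hooks of the members of $L$. This is the usual drawing with its southeast boundary straightened; see Figure~\ref{fig:main}. By \eqref{eq:le}, hooks cross only at members of $L$. We reserve the word \emph{vertex} for these members.

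A \emph{path} is a directed path in $G_L$ from a source to a sink. Thus it is a staircase whose steps go west or south. An interval lies \emph{under} a path if it is contained in a vertex of the path. These intervals fill the closed region between the path and the diagonal. A \emph{family} is a set of pairwise disjoint paths. Its \emph{destination set} is obtained from $I$ by replacing the source of each path by its sink.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-11,-5) grid (-8,-2);
\foreach \x/\y in {-10.5/-2.5,-9.5/-2.5,-10.5/-3.5,-9.5/-3.5,-8.5/-3.5,-8.5/-4.5}
  \node at (\x,\y) {$+$};
\foreach \x/\y in {-8.5/-2.5,-10.5/-4.5,-9.5/-4.5}
  \node at (\x,\y) {$0$};
\foreach \y/\a in {-2.5/1,-3.5/2,-4.5/3} \node at (-7.65,\y) {$\a$};
\foreach \x/\a in {-8.5/4,-9.5/5,-10.5/6} \node at (\x,-5.35) {$\a$};
\draw[gray] (-1,-1)--(-6,-6);
\draw[thick] (-1,-1)--(-6,-1)--(-6,-6);
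\draw[thick] (-2,-2)--(-6,-2);
\draw[thick] (-3,-3)--(-4,-3);
\draw[thick] (-4,-2)--(-4,-4);
\draw[thick] (-5,-1)--(-5,-5);
\draw[thick,dotted] (-1.5,-1.5)--(-5,-1);
\draw[thick,dotted] (-2.5,-2.5)--(-4,-2)--(-5,-1);
\draw[thick,dotted] (-3.5,-3.5)--(-6,-1);
\draw[thick,dotted] (-4.5,-4.5)--(-5,-2);
\draw[thick,dotted] (-5.5,-5.5)--(-6,-2);
\foreach \s/\t in {1/5,1/6,2/4,2/5,2/6,3/4}
  {\fill (-\t,-\s) circle (2.5pt);
   \node[above right] at (-\t,-\s) {$\scriptstyle\s\t$};}
\foreach \a in {1,...,6} \node[below right] at (-\a,-\a) {$\a$};
\end{tikzpicture}
\caption{A Le-diagram with $I=\{1,2,3\}$ and its $\Gamma$-graph. We write $ij$ for $[i,j]$. The rays of Section~\ref{sec:cell} are dotted.}\label{fig:main}
\end{figure}

\begin{defn}
For $T\in\T_L$, the weight of a path is the product of $T_C$ over the vertices $C$ under it. (In \cite{Tal}, $T_C$ is attached to the face with northwest corner $C$, and the product is over the faces southeast of the path.) The weight $\wt(A)$ of a family $A$ is the product of the weights of its paths. The \emph{boundary measurement map} $\Meas_L:\T_L\to\tnn$ is given by
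\begin{equation}\label{eq:meas}
P_J(\Meas_L(T))=\sum_{A\text{ with destination set }J}\wt(A).
\end{equation}
\end{defn}

The only fact about networks that we quote is that this map is well defined \cite{Pos}. By Lindstr\"om's lemma \cite{Lin}, the sums \eqref{eq:meas} are the maximal minors of the matrix with the identity in columns $I$ whose entry in row $i\in I$ and column $j\notin I$ is $(-1)^{|I\cap(i,j)|}$ times the total weight of the paths from $i$ to $j$.

Let $\M_L$ be the set of destination sets of families in $G_L$. Its least member is $I$, which comes from the empty family alone. Let $\Pi_L$ be the positroid cell on which $\M(x)=\M_L$. By \eqref{eq:meas}, it contains the image of $\Meas_L$.

\begin{thm}[Postnikov \cite{Pos}]\label{thm:postnikov}
Every point of $\tnn$ belongs to $\Pi_L$ for exactly one Le-diagram $L$, and $\Meas_L$ is a bijection from $\T_L$ to $\Pi_L$.
\end{thm}

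We do not assume this theorem. It is proved in Section~\ref{sec:cell}, together with Talaska's test for the cell of a point. Her two formulas for the inverse of $\Meas_L$ follow in Sections~\ref{sec:mobius} and~\ref{sec:minimal}.

\section{Reading off the positroid cell of a point in $\tnn$}\label{sec:cell}

Let $x\in\tnn$ and let $B=[i,j]$ be a box. Following \cite{Tal}, let $M'(B)$ be the greatest member of $\M(x)$ that agrees with $I$ outside the open interval $(i,j)$, and put
\[
M(B)=(M'(B)\setminus\{i\})\cup\{j\},\qquad
h_B(x)=\frac{P_{M(B)}(x)}{P_{M'(B)}(x)}\geq0.
\]
The two sets depend only on $B$ and $\M(x)$. In this section, we compute $h_B$ on the image of $\Meas_L$, and then show that these ratios determine $x$.

Fix a Le-diagram $L$. If an interval $X$ lies in the interior of some vertex, then by closure under intersection there is a smallest such vertex, which we call $X^+$. A \emph{gap} is one of the numbers $\frac32,\frac52,\dots,n-\frac12$, regarded as a one-point interval. For a vertex or gap $X$, the \emph{ray} $R(X)$ is the set of vertices in the sequence $X,X^+,X^{++},\dots$, continued for as long as it is defined.

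\begin{lemma}\label{lem:rays}
\leavevmode
\begin{enumerate}
\item Let $X$ be a vertex or a gap. A path contains exactly one vertex of $R(X)$ if $X$ lies under it, and none otherwise.
\item Every vertex belongs to the ray of some gap.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since a path $\pi$ is a staircase, a vertex $D$ under $\pi$ is on $\pi$ exactly when $D$ is not in the interior of any vertex of $\pi$. That is, $D$ is on $\pi$ exactly when $D$ lies under $\pi$ and $D^+$ is undefined or does not lie under $\pi$. The members of $R(X)$ under $\pi$ form an initial segment of the ray, so the last of them is the only member on $\pi$. This segment is nonempty exactly when $X$ lies under $\pi$; for a gap, note that any vertex containing it contains it in its interior.

(2) Let $C=[i,j]$ be a vertex. By induction on $j-i$, it suffices to find a gap or a vertex $D$ with $D^+=C$. Choose a shortest interval $X=[s,t]$ with $s,t\in\mathbb{Z}+\frac12$ and $X^+=C$; one candidate is $[i+\frac12,j-\frac12]$. If $s=t$, then $X$ is a gap. Otherwise $[s+1,t]^+$ is properly contained in $C$, so it does not contain $X$, and therefore it begins at $s+\frac12$. Likewise $[s,t-1]^+$ ends at $t-\frac12$. The intersection of these two vertices is a vertex $D=[s+\frac12,t-\frac12]$, and $D^+=X^+=C$.
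\end{proof}

An \emph{ideal} is a set $S$ of vertices such that $D\in S$ whenever $D$ is a vertex contained in a member of $S$. Its maximal members $C_1,\dots,C_m$, listed so that both endpoints increase, are its \emph{outer corners}. The nonempty intersections $C_r\cap C_{r+1}$ are its \emph{inner corners}. Let $W(S)$ be the northwest boundary of the union of the triangles under the hooks of the $C_r$. It is a family whose paths lie side by side, turning south at the outer corners and west at the inner corners. The vertices under it are the members of $S$. Put
\[
S'=\{D\in L: D^+\in S\}.
\]
This is the ideal of vertices strictly southeast of $W(S)$, and the vertex set of $W(S)$ is $S\setminus S'$.

\begin{lemma}\label{lem:nest}
Each ideal $S$ is the vertex set of exactly one family $\Nest(S)$. Any other family with all its vertices in $S$ has a strictly smaller destination set.
\end{lemma}

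\begin{proof}
The family $W(S)\cup W(S')\cup W(S'')\cup\cdots$ has vertex set $S$. Conversely, the region under a family is determined by its vertex set. So the outermost paths of any family with vertex set $S$ form $W(S)$, and the others have vertex set $S'$. Uniqueness follows by induction.

Let $A$ be a family with vertex set $V\subseteq S$ and destination set $J$. Count the paths of $A$ that start before a gap $g$ and end after it. By Lemma~\ref{lem:rays}(1), we get
\begin{equation}\label{eq:count}
|I\cap[1,g]|-|J\cap[1,g]|=|V\cap R(g)|\leq|S\cap R(g)|.
\end{equation}
Thus $\Nest(S)$ minimizes $|J\cap[1,g]|$ for all $g$ at once, and so has the greatest destination set. If $A$ has the same destination set, then equality holds in \eqref{eq:count} for every $g$, and $V=S$ by Lemma~\ref{lem:rays}(2).
\end{proof}

For any box $B$, let $S_B$ be the ideal of vertices contained in $B$, and let $S_B^\circ$ be the ideal of vertices contained in the interior of $B$.

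\begin{lemma}\label{lem:hook}
Let $x=\Meas_L(T)$ and let $B$ be a box. The only family with destination set $M'(B)$ is $\Nest(S_B^\circ)$. If $B\notin L$, no family has destination set $M(B)$. If $B\in L$, the only such family is $\Nest(S_B)$, which consists of $\Nest(S_B^\circ)$ and the hook of $B$. Consequently
\begin{equation}\label{eq:hook}
h_B(x)=\prod_{C\in S_B}T_C\quad\text{if }B\in L,\qquad\quad h_B(x)=0\quad\text{if }B\notin L.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=[i,j]$. The destination set of a family agrees with $I$ outside $(i,j)$ exactly when all its paths start and end in $(i,j)$, that is, when its vertices lie in $S_B^\circ$. Lemma~\ref{lem:nest} now gives the first claim.

Suppose $A$ has destination set $M(B)$, and let $\pi$ be its path from $i$. At each gap in $B$, the left side of \eqref{eq:count} is one larger for $M(B)$ than for $M'(B)$, so the gap lies under some path of $A$. If $\pi$ ended at $b<j$, a path over $b+\frac12$ would start between $i$ and $b$ and would have to cross $\pi$. Hence $\pi$ ends at $j$. The remaining paths have destination set $M'(B)$, so they occupy every vertex of $S_B^\circ$. Then $\pi$ cannot turn from south to west, since it could do so only at such a vertex. So $\pi$ is the hook of $B$, and $B\in L$.

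Conversely, if $B\in L$, its hook has vertex set $S_B\setminus S_B^\circ$ and may be added to $\Nest(S_B^\circ)$. The ratio $h_B(x)$ is then the weight of this hook.
\end{proof}

\begin{example}
In Figure~\ref{fig:main}, the five gaps have rays $\{15\}$, $\{24,15\}$, $\{34,25,16\}$, $\{25,16\}$ and $\{26\}$. For $B=16$, we have $S_B^\circ=\{24,25,34\}$, and $\Nest(S_B^\circ)$ consists of the hooks of $25$ and $34$. Hence $M'(B)=\{1,4,5\}$ and $M(B)=\{4,5,6\}$. Adding the hook of $B$ gives a family through all six vertices.
\end{example}

\begin{lemma}\label{lem:triangular}
Let $x,y\in\tnn$ have the same set $I$, and let $E$ be an interval. If $h_B(x)=h_B(y)$ for all boxes $B\subseteq E$, then $P_J(x)=P_J(y)$ for all $J$ that agree with $I$ outside $E$.
\end{lemma}

\begin{proof}
The reduced row echelon matrix of $x$ has its pivots in columns $I$ and one free entry $x_B$ for each box $B$. Up to a fixed sign, $P_J(x)$ is its minor in rows $I\setminus J$ and columns $J\setminus I$. If $J$ agrees with $I$ outside $E$, this minor involves only the $x_B$ with $B\subseteq E$. We show that $x_B=y_B$ for these boxes by induction on the length of $B$. The set $M'(B)$ and the nonzero number $P_{M'(B)}$ are determined by the entries in boxes $C\subsetneq B$, so they are the same for $x$ and $y$. Moreover,
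\[
P_{M(B)}(x)=\pm x_B\,P_{M'(B)}(x)+(\text{a polynomial in the $x_C$ with $C\subsetneq B$}),
\]
and the same expansion holds for $y$. So $h_B(x)=h_B(y)$ forces $x_B=y_B$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.3]{Tal}}]\label{thm:cell}
For $x\in\tnn$, the set $L=L(x)$ of boxes $B$ with $P_{M(B)}(x)\neq0$ is a Le-diagram. Moreover, $x=\Meas_L(T)$ for some $T\in\T_L$, and so $x\in\Pi_L$.
\end{thm}

\begin{proof}
For an interval $E$, let $L_E$ be the set of members of $L$ contained in $E$. Suppose $L_E$ is a Le-diagram. Working from shorter boxes to longer ones, choose $T\in\T_{L_E}$ with $\prod_{C\in S_B}T_C=h_B(x)$ for all $B\in L_E$. By \eqref{eq:hook} and Lemma~\ref{lem:triangular},
\begin{equation}\label{eq:local}
P_J(x)=P_J(\Meas_{L_E}(T))\quad\text{whenever $J$ agrees with $I$ outside $E$.}
\end{equation}
Taking $E=[1,n]$, we see that it remains only to prove \eqref{eq:le} for $L$.

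Suppose \eqref{eq:le} fails for $a<i<j<b$, with $b-a$ as small as possible. Put $B=[i,j]$ and $K=M'(B)\setminus\{a,i\}$, and abbreviate $K\cup\{p,q\}$ to $Kpq$. By minimality, \eqref{eq:local} applies to both $E=[a,j]$ and $E=[i,b]$. In either graph $G_{L_E}$, the family $\Nest(S_B^\circ)$ has destination set $M'(B)=Kai$ and is disjoint from the hook of $E$. Adding that hook shows that $P_{Kij}(x)>0$ in the first case and $P_{Kab}(x)>0$ in the second. The right side of the three-term Pl\"ucker relation
\[
P_{Kaj}\,P_{Kib}=P_{Kai}\,P_{Kjb}+P_{Kab}\,P_{Kij}
\]
is therefore positive at $x$. But $Kaj=M(B)$, so $B\in L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:postnikov}]
By \eqref{eq:hook}, we have $L(\Meas_L(T))=L$. Since $L(x)$ depends only on $\M(x)$, it follows that $L(x)=L$ throughout $\Pi_L$. So distinct diagrams have disjoint cells. Theorem~\ref{thm:cell} shows that the cells cover $\tnn$ and that $\Meas_L$ maps onto $\Pi_L$. Finally, \eqref{eq:hook} determines $T$ from $\Meas_L(T)$.
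\end{proof}

\section{Recovering the Le-tableau of a point in $\Pi_L$ from its hook weights}\label{sec:mobius}

In this section, we solve \eqref{eq:hook} explicitly. For an ideal $S$, let $\varepsilon_S(C)$ be $1$ if $C$ is an outer corner of $S$, $-1$ if $C$ is an inner corner, and $0$ otherwise. Given positive numbers $(w_D)_{D\in L}$, write $w(S)=\prod_{D\in S}w_D$.

\begin{lemma}\label{lem:corners}
For every ideal $S$, we have $w(S)=\prod_{C\in L}w(S_C)^{\varepsilon_S(C)}$.
\end{lemma}

\begin{proof}
The outer corners containing a given vertex $D$ are consecutive. If there are $p\geq1$ of them, then $D\in S$, and exactly $p-1$ inner corners contain $D$. If there are none, then $D\notin S$, and no inner corner contains $D$. Either way, $w_D$ has the same exponent on both sides.
\end{proof}

Let $\mu$ be the M\"obius function of $L$, ordered by reverse inclusion.

\begin{thm}[{\cite[Lemma 3.3 and Theorem 3.4]{Tal}}]\label{thm:mobius}
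Let $x\in\Pi_L$. The unique $T\in\T_L$ with $\Meas_L(T)=x$ has $T_B=0$ if $P_{M(B)}(x)=0$, and otherwise
\[
T_B=\prod_{C\in L}\left(\frac{P_{M(C)}(x)}{P_{M'(C)}(x)}\right)^{\mu(B,C)}.
\]
Here $\mu(B,B)=1$, and $\mu(B,C)=-\varepsilon_{S_B\setminus\{B\}}(C)$ for $C\neq B$.
\end{thm}

\begin{proof}
Existence and uniqueness were proved in Section~\ref{sec:cell}, and the formula is the M\"obius inversion of \eqref{eq:hook}. Lemma~\ref{lem:corners} also gives
\[
T_B=\frac{T(S_B)}{T(S_B\setminus\{B\})}=h_B(x)\prod_{C\in L}h_C(x)^{-\varepsilon_{S_B\setminus\{B\}}(C)}.
\]
The numbers $h_C(x)$, for $C\in L$, take arbitrary positive values as $T$ varies, so the exponents in the two formulas agree.
\end{proof}

\section{Le-coordinates as monomials in $|L|$ Pl\"ucker coordinates}\label{sec:minimal}

In this section, we remove the coordinates $P_{M'(C)}$ from the formula. For $B\in L$, put $U=S_B$ and $V=S_B\setminus\{B\}$. If $F$ is the face with northwest corner $B$, then $W(U)$, $W(V)$, $W(U')$ and $W(V')$ are the generalized paths denoted by $U_F$, $D_F$, $U_F'$ and $D_F'$ in \cite{Tal}. Recall that $P_I=1$.

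\begin{thm}[{\cite[Theorem 4.1]{Tal}}]\label{thm:minimal}
Let $x=\Meas_L(T)$. Then $T_B=0$ if $P_{M(B)}(x)=0$, and otherwise
\[
T_B=\prod_{C\in L}P_{M(C)}(x)^{\varepsilon(C)},\qquad\text{where }
\varepsilon=(\varepsilon_U-\varepsilon_{U'})-(\varepsilon_V-\varepsilon_{V'}).
\]
\end{thm}

We first record the consequence for totally positive bases, a notion due to Fomin and Zelevinsky \cite{FZ}.

\begin{cor}[{\cite[Corollary 4.2]{Tal}}]
On $\Pi_L$, every $P_J$ with $J\in\M_L$ is a Laurent polynomial with nonnegative integer coefficients in the coordinates $P_{M(B)}$, $B\in L$. These coordinates are algebraically independent, and so they form a totally positive base: none can be omitted.
\end{cor}

\begin{proof}
For the first claim, substitute Theorem~\ref{thm:minimal} into \eqref{eq:meas}. By Lemma~\ref{lem:hook}, $P_{M(B)}$ is $T_B$ times a monomial in the $T_C$ with $C\subsetneq B$. So these $|L|$ coordinates take arbitrary positive values on $\Pi_L$, which proves the second claim.
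\end{proof}

To prove the theorem, we move the weights along the rays. For a vertex $D$, put
\[
\tau_D=\prod_{C\in L\,:\ D\in R(C)}T_C.
\]

\begin{lemma}\label{lem:vertex}
The weight of a family is the product of $\tau_D$ over the vertices $D$ that it visits.
\end{lemma}

\begin{proof}
For a single path $\pi$, the exponent of $T_C$ in this product is the number of vertices of $R(C)$ on $\pi$. By Lemma~\ref{lem:rays}(1), it is $1$ if $C$ lies under $\pi$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
The vanishing entries are given by \eqref{eq:hook}. For $C\in L$, Lemmas \ref{lem:hook} and \ref{lem:vertex} give $P_{M(C)}(x)=\wt(\Nest(S_C))=\tau(S_C)$. By Lemma~\ref{lem:corners}, every ideal $S$ therefore satisfies
\begin{equation}\label{eq:tau}
\tau(S)=\prod_{C\in L}P_{M(C)}(x)^{\varepsilon_S(C)}.
\end{equation}
The family $W(S)$ has weight $T(S)$ by definition, and weight $\tau(S)/\tau(S')$ by Lemma~\ref{lem:vertex}. Hence
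\[
T_B=\frac{T(U)}{T(V)}=\frac{\tau(U)\,\tau(V')}{\tau(U')\,\tau(V)},
\]
and \eqref{eq:tau} completes the proof.
\end{proof}

\begin{example}
Take $B=16$ in Figure~\ref{fig:main}. The ideal $V$ has outer corners $15$ and $26$ and inner corner $25$. The ideals $U$, $U'$ and $V'$ have the single corners $16$, $25$ and $24$, respectively. Thus
\[
T_{16}=\frac{P_{M(16)}\,P_{M(24)}}{P_{M(15)}\,P_{M(26)}}=\frac{P_{456}\,P_{134}}{P_{345}\,P_{146}}.
\]
\end{example}

\end{document}
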